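\documentclass{amsart}
\usepackage{amssymb,amsfonts,mathrsfs,enumitem,microtype}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\calclayout

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bSigma}{\overline{\Sigma}}
\newcommand{\brz}{[\![z]\!]}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\End}{End}

\title[Mod $p$ quantum Hikita: a short proof]{A short proof of the mod $p$ quantum Hikita conjecture for Springer resolutions and hypertoric varieties}
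\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bai and Lee proved that, for Springer resolutions and hypertoric varieties in large characteristic, the quantum Hikita isomorphism carries the action of the Frobenius-constant quantization to the quantum Steenrod operators. We give a short algebraic proof. The two operators attached to a divisor class are commuting roots of one separable polynomial and have the same constant term, so they are equal. No prior comparison of quantum Steenrod operators with $p$-curvature is needed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context and overview}
Let $X$ and $X^!$ be symplectically dual conical resolutions. The quantum Hikita conjecture of Kamnitzer, McBreen and Proudfoot \cite{KMP} predicts that the $D$-module of twisted traces of the quantization of $X$ is the specialized quantum $D$-module of $X^!$.

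In characteristic $p$ each of these modules acquires a family of endomorphisms. The operators $\Lambda(a)$ on twisted traces come from the large center of the quantization \cite{BK}. The quantum Steenrod operators $\Sigma_a$ on quantum cohomology come from $\ZZ/p$-equivariant counts of spheres \cite{Fuk,Wil,SW,Lee}. Bai and Lee \cite{BL} conjectured that the two families correspond, and proved it for two classes of dual pairs. This note gives a simpler proof of their theorem.

\subsection{Main theorem}
Write $t$ for the loop rotation parameter. On $X$ the symbol $\hbar$ is the quantization parameter, and on $X^!$ it is the weight of the symplectic form.

\begin{thm}[{\cite[Theorem 1.6]{BL}}]\label{thm:intro}
Let $(X,X^!)$ be a pair of Langlands dual Springer resolutions or of Gale dual smooth hypertoric varieties. Let $k$ be a field of sufficiently large characteristic $p$. Then the $D$-module of twisted traces of $X/k$ is isomorphic to the specialized quantum $D$-module of $X^!$ with coefficients in $k$. The isomorphism intertwines $\Lambda(a)$ with $\Sigma_a|_{t=\hbar}$ for every $a$.
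\end{thm}

The precise statement is Theorem \ref{thm:main}.

\subsection{Methods}
The isomorphism of $D$-modules follows by spreading out the one over $\CC$ from \cite{KMP}. The substance of the theorem is the comparison of operators, which rests on one observation.

The equivariant parameter $\hbar$ has total Steenrod power $\hbar^p-t^{p-1}\hbar$, and this vanishes at $t=\hbar$. All quantum corrections on $X^!$ are divisible by $\hbar$. So at $t=\hbar$, the quantum Cartan relation says that $a\mapsto\Sigma_a$ is multiplicative for the \emph{classical} cup product on $H^*_{T^!}(X^!)$, where $T^!$ is the Hamiltonian torus. By the Hikita isomorphism, the same ring acts through $\Lambda$.

In this ring a divisor class $x$ satisfies $\prod_i(x-c_i)=0$, where the $c_i$ are its distinct values at the fixed points. Hence $\Sigma_x$ and $\Lambda(x)$ are both roots of
\[
f(U)=\prod_i\bigl(U-(c_i^p-\hbar^{p-1}c_i)\bigr).
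\]
They commute, and they agree when the Novikov variables are set to zero. Since $f$ is separable, they are equal. Divisor classes generate the ring, so this proves the theorem.

We quote the theorem of \cite{KMP} over $\CC$, the basic properties of quantum Steenrod operators listed in Section \ref{ssec:qst}, and standard facts about enveloping algebras and the cohomology of $X^!$. All of these are also inputs to \cite{BL}. No result proved in \cite{BL} is used.

\subsection{Related work}
The proof in \cite{BL} identifies both $\Lambda(x)$ and $\Sigma_x$ with the $p$-curvature. For $\Lambda(x)$ this is a brief calculation, which we repeat in Section \ref{ssec:frob}. For $\Sigma_x$ it depends on the main theorem of Lee \cite{Lee}. Lee constructs shift operators analytically and proves by a cobordism argument that they commute with $\Sigma_x$. He then bounds degrees in the basis of stable envelopes, to show that $\Sigma_x$ and the $p$-curvature differ by a nilpotent operator. Simplicity of the spectrum, checked in each example, removes the nilpotent term. Our argument replaces all of these steps. In particular it does not need the hypothesis in \cite{Lee} that the analytic and algebraic shift operators agree.

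Without a torus action, the equality of $\Sigma_x$ with the $p$-curvature was proved for Calabi--Yau threefolds in \cite{BLP}, and for the first Chern class of a monotone manifold in \cite{PS}. An abstract field-theoretic version is in \cite{Sei}. Rezchikov \cite{Rez} has now proved it for semipositive manifolds, using a line bundle on the Uhlenbeck compactification and a gluing theorem. An equivariant version of his argument for noncompact targets would give another route to Theorem \ref{thm:intro}. These works, like \cite{Lee}, keep $t$ as an independent variable. We obtain the equality only at $t=\hbar$, which is the case that Theorem \ref{thm:intro} concerns.

The closest precedent for our method is due to Chen \cite{Chen}. For monotone manifolds, he combines the Cartan relation with a uniqueness argument to show that the Steenrod operators of idempotents are the projectors which split the quantum connection. Playing commutation against semisimplicity is also the last step in \cite{Lee}. Our Lemma \ref{lem:hensel} is the uniqueness half of Hensel's lemma. What we add is the observation that at $t=\hbar$ both families of operators obey the classical cohomology relations, and that this already determines them.

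\subsection{Organization of the paper}
Section \ref{sec:hikita} recalls the two $D$-modules and the theorem over $\CC$. Section \ref{sec:statement} introduces the operators in characteristic $p$ and states the theorem in full. Section \ref{sec:proofs} proves it.

\section{Quantum Hikita conjecture}\label{sec:hikita}

The objects in this section are defined over $\fo=\ZZ[1/N]$, and over $\CC$ or $k$ by extension of scalars. A subscript shows the coefficient ring when it matters. The even integer $N$ depends only on the pair $(X,X^!)$, and we enlarge it finitely many times. The characteristic $p$ of $k$ is any prime not dividing the final $N$.

\subsection{Symplectic resolutions and their quantizations}
Let $T$ be the Hamiltonian torus of $X$, with Lie algebra $\ft$. The canonical quantization $\cA$ of the universal deformation of $X$ is as follows.
\begin{itemize}
\item \emph{Springer resolutions.} For $X=T^*(G/B)$ with $G$ semisimple,
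\[
\cA=U_\hbar\fg\otimes_{(U_\hbar\fg)^G}(\Sym\ft)[\hbar].
\]
The tensor product is formed along the Harish-Chandra isomorphism $(U_\hbar\fg)^G\cong(\Sym\ft)^W[\hbar]$. A Chevalley basis and homogeneous generators of the invariants give a form over $\fo$. For large $p$ it reduces to the algebra defined by the same formula over $k$.
\item \emph{Hypertoric varieties.} If $X$ is a Hamiltonian reduction of $T^*\mathbb{A}^n$ by a subtorus $K\subset\Gm^n$, then $\cA$ is the algebra of $K$-invariants in the Weyl algebra on $w_1,\partial_1,\dots,w_n,\partial_n$, where $[\partial_i,w_i]=\hbar$.
\end{itemize}
In both cases $\cA$ is finitely generated and $\cO:=\cA/\hbar\cA$ is commutative. The algebra $\cA$ has a grading $\bigoplus_\lambda\cA_\lambda$ by $T$-weights, and a nonnegative conical grading with $\deg\hbar=2$.

Let $V=\cA_0^2$ be the part of weight $0$ and degree $2$. It is spanned by $\hbar$ and the two copies of $\ft$ in the first case, and by $\hbar$ and the $w_i\partial_i$ in the second. Its elements commute with one another. There is a surjection $V\to\ft$, $x\mapsto\bar x$, such that $[x,a]=\hbar\langle\lambda,\bar x\rangle a$ for $a\in\cA_\lambda$.

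Let $\cA^+$ be the ideal of elements of positive degree. The \emph{equivariant roots} are the nonzero weights of $\cA^+/(\cA^+)^2$. We choose $N$ so that this module is free over $\fo$, and then the roots do not depend on the coefficients. Fix a generic cocharacter $\sigma$ of $T$, and let $\Delta_+$ be the set of roots on which it is positive. The \emph{$B$-algebra} is
\[
B(\cA)=\cA_0\Big/\sum_{\langle\sigma,\lambda\rangle>0}\cA_\lambda\cA_{-\lambda}.
\]

\subsection{The $D$-module of twisted traces}
Let $S$ be the monoid algebra with basis $z^\mu$, $\mu\in\ZZ_{\ge0}\Delta_+$, localized at the elements $1-z^\alpha$ for $\alpha\in\Delta_+$. Each $x\in V$ defines a derivation of $S$ by $\partial_xz^\mu=\langle\mu,\bar x\rangle z^\mu$. The ring of differential operators is $R=S\otimes\Sym V$, with the relations
\[
xc=cx+\hbar\,\partial_xc\qquad(x\in V,\ c\in S).
\]
It acts on $S\otimes\cA_0$, with $S$ acting by multiplication and $x\cdot(c\otimes m)=c\otimes xm+\partial_xc\otimes\hbar m$. Let $J$ be the $S$-span of the elements
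\begin{equation}\label{eq:trace}
1\otimes ab-z^\lambda\otimes ba\qquad(a\in\cA_\lambda,\ b\in\cA_{-\lambda},\ \lambda\in\ZZ_{\ge0}\Delta_+).
\end{equation}
Applying $x\in V$ to \eqref{eq:trace} replaces $a$ by $xa$, so $J$ is an $R$-submodule. The \emph{$D$-module of twisted traces} is $M=(S\otimes\cA_0)/J$. Its reduction modulo $\hbar$ is the commutative $S$-algebra
\begin{equation}\label{eq:B}
\sB:=M/\hbar M=(S\otimes\cO_0)\Big/\sum_{\lambda\in\ZZ_{\ge0}\Delta_+}(1-z^\lambda)S\otimes\cO_\lambda\cO_{-\lambda}.
\end{equation}

\subsection{The quantum $D$-module}
The dual variety $X^!$ is defined over $\CC$ and carries an action of $\bT=T^!\times\Gm$. Put $H=H^*_{\bT}(X^!)$ and $P=H^*_\bT(\mathrm{pt})$. We use the following standard facts, valid over $\fo$ for suitable $N$. They are classical for flag varieties; see \cite{HS} for hypertoric varieties.
\begin{itemize}
\item The torus $T^!$ has finitely many fixed points on $X^!$.
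\item The ring $H$ lies in even degrees and is free of finite rank over $P$. Moreover $H/\hbar H=H^*_{T^!}(X^!)$.
\item The ring $H$ is generated by $H^2$.
\end{itemize}
By \cite{BMO,MS}, quantum multiplication by $x\in H^2$ has the form
\begin{equation}\label{eq:divisor}
x\star b=x\smile b+\hbar\sum_\alpha\langle\alpha,\bar x\rangle\frac{z^\alpha}{1-z^\alpha}L_\alpha(b).
\end{equation}
Here $\bar x$ is the image of $x$ in $H^2(X^!)$, and $\alpha$ runs over the finite set of positive \emph{K\"ahler roots}. The $P$-linear operators $L_\alpha$ are defined over $\QQ$, so we may assume they are defined over $\fo$. As in \cite{KMP}, the variables $z^\alpha$ are normalized by a sign character so that \eqref{eq:divisor} holds. This rescaling commutes with the $\partial_x$ and with taking $p$th powers, so it affects nothing below. Since $H^2$ generates $H$, formula \eqref{eq:divisor} gives
\begin{equation}\label{eq:classical}
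b\star b'\equiv b\smile b'\pmod\hbar\qquad\text{for all }b,b'\in H.
\end{equation}

Define $S^!$ and $R^!$ in the same way as $S$ and $R$, using the K\"ahler roots and $H^2$ in place of $\Delta_+$ and $V$. The \emph{specialized quantum $D$-module} is the $R^!$-module $Q=S^!\otimes H$, on which $x\in H^2$ acts by
\[
\nabla_x=\hbar\,\partial_x+x\,\star.
\]

\subsection{The conjecture in characteristic zero}
\begin{thm}[{\cite[Theorems 6.13 and 7.17]{KMP}}]\label{thm:KMP}
For the pairs in Theorem \ref{thm:intro} there is an isomorphism $V_\CC\cong H^2_\CC$, defined over $\QQ$ and preserving $\hbar$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item It identifies $V\to\ft$ with $H^2\to H^2(X^!)$, and identifies $\Delta_+$ with the positive K\"ahler roots. It therefore gives $R_\CC\cong R^!_\CC$.
\item There is an isomorphism of graded modules $M_\CC\cong Q_\CC$ over this ring which sends $1$ to $1$.
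\end{enumerate}
\end{thm}

Rationality can be read off from the explicit form of the identification. Up to signs and rational multiples of $\hbar$, it matches the $w_i\partial_i$ with the tautological divisors, and the two copies of $\ft$ with Chern classes of line bundles and equivariant parameters. After enlarging $N$ it is an isomorphism over $\fo$. From now on we write $V=H^2$, $S=S^!$ and $R=R^!$.

\section{Quantum Hikita conjecture mod $p$: Statement}\label{sec:statement}

In this section the coefficients are $k$. For $x\in V_{\Fp}$ put
\[
s(x)=x^p-\hbar^{p-1}x=\prod_{j\in\Fp}(x-j\hbar).
\]
The map $s$ is $\Fp$-linear and $s(\hbar)=0$. Since $xz^\mu=z^\mu(x+\langle\mu,\bar x\rangle\hbar)$, the element $s(x)$ is central in $R$. Its action on an $R$-module is the \emph{$p$-curvature} in the direction $x$.

\subsection{Quantum Steenrod operations}\label{ssec:qst}
Let $\KK$ be the fraction field of $P$, and let $\KK\brz$ be the ring of formal series $\sum_\mu c_\mu z^\mu$ over $\ZZ_{\ge0}\Delta_+$ with $c_\mu\in\KK$. This is a local ring with residue field $\KK$. The finite free $\KK\brz$-module
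\[
\widehat Q=H\otimes_P\KK\brz
\]
contains $Q$ and is spanned by it. The operators $\nabla_x$ extend to $\widehat Q$.

For $b\in H$, Lee \cite[Sections 2 and 3]{Lee} constructs the $\bT$-equivariant quantum Steenrod operator $\Sigma_b$. It is a formal series in $z$ whose coefficients are polynomials in $t$ with values in $\End_\KK(H\otimes_P\KK)$. The odd generator of $H^*(B\ZZ/p)$ does not appear, because $H$ is even. As usual, the definition is extended from $\Fp$ to $k$, and to $b\in H\brz$, by the rule $\Sigma_{cb}=c^p\Sigma_b$ for $c\in k\brz$. We need four properties.
\begin{enumerate}[label=($\Sigma$\arabic*)]
\item\label{S1} The map $b\mapsto\Sigma_b$ is additive, $\Sigma_1=\mathrm{id}$, and $\Sigma_{b\star b'}=\Sigma_b\Sigma_{b'}$.
\item\label{S2} $\Sigma_b$ commutes with $t\partial_x+x\,\star$ for every $x\in V$.
\item\label{S3} For $x\in V_{\Fp}$, the constant term $\Sigma_x|_{z=0}$ is cup product with $x^p-t^{p-1}x$.
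\item\label{S4} For $c\in H^2_\bT(\mathrm{pt};\Fp)$, we have $\Sigma_c=(c^p-t^{p-1}c)\,\mathrm{id}$.
\end{enumerate}
The first three are the quantum Cartan relation, covariant constancy, and the classical limit. See \cite[Section 2]{Lee}, and \cite[Section 1]{SW} for the non-equivariant originals.

Property \ref{S4} is immediate from the construction. The operator $\Sigma_b$ counts spheres in the fibers of the Borel fibration $\pi\colon E\bT\times_\bT X^!\to B\bT$, with the $\ZZ/p$-equivariant class $b^{\otimes p}$ inserted at the $p$th roots of unity. The $p$ evaluation maps have the same composite with $\pi$. So for $b=\pi^*c$, the inserted class is pulled back from $B\bT\times B\ZZ/p$, where it is the restriction of $c^{\otimes p}$ to the diagonal. That restriction is, by definition, the total Steenrod power of $c$, which is $c^p-t^{p-1}c$. The projection formula gives $\Sigma_c=(c^p-t^{p-1}c)\Sigma_1$.

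Write $\bSigma_b=\Sigma_b|_{t=\hbar}$. This is a $\KK\brz$-linear endomorphism of $\widehat Q$.

\begin{lem}\label{lem:qst}
The assignment $b\mapsto\bSigma_b$ induces a ring homomorphism
\[
Q/\hbar Q=S\otimes H^*_{T^!}(X^!)\longrightarrow\End_{\KK\brz}(\widehat Q),
\]
where the source carries the cup product.
\end{lem}

\begin{proof}
By \ref{S4}, $\bSigma_\hbar=s(\hbar)=0$. By \ref{S1}, $\bSigma_{\hbar b}=\bSigma_\hbar\bSigma_b=0$ for every $b\in H\brz$. Thus $\bSigma_b$ depends only on $b$ modulo $\hbar$, and \ref{S1} together with \eqref{eq:classical} gives $\bSigma_{b\smile b'}=\bSigma_b\bSigma_{b'}$.
\end{proof}

\subsection{Frobenius-constant quantizations}\label{ssec:frob}
The Frobenius-constant structure on $\cA$ is a $p$-linear ring homomorphism $\Lambda\colon\cO\to Z(\cA)$. We recall it in the two cases.

For hypertoric varieties, $\Lambda$ is the restriction to $K$-invariants of the map $w_i\mapsto w_i^p$, $\partial_i\mapsto\partial_i^p$. It sends $w_i\partial_i$ to
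\[
w_i^p\partial_i^p=\prod_{j=0}^{p-1}(w_i\partial_i-j\hbar)=s(w_i\partial_i).
\]
In the Coulomb branch description, $\cO_0=H^*_{\Gm^n}(\mathrm{pt})$, and Lonergan's map \cite{Lon} restricts there to the total Steenrod power. So it agrees with $\Lambda$ on $\cO_0$, which is the only part that enters the theorem.

For Springer resolutions, $u\mapsto u^p-\hbar^{p-1}u^{[p]}$ extends to a $p$-linear, $G$-equivariant ring homomorphism $\xi\colon\Sym\fg\to Z(U_\hbar\fg)$; see \cite[Section 1.3]{BMR}. It sends a root vector $e$ to $e^p$, and $u\in\ft_{\Fp}$ to $s(u)$. We take $\Lambda=\xi\otimes\xi$ on $\cO=\Sym\fg\otimes_{(\Sym\ft)^W}\Sym\ft$.

To see that this is well defined, let $g\in(\Sym\fg)^G$ have Chevalley restriction $g_0\in(\Sym\ft)^W$. Let $\mathfrak n$ be the span of the positive root vectors. Then $g-g_0\in(\Sym\fg)\mathfrak n$, so the invariant element $\xi(g)$ is congruent to $\xi(g_0)$ modulo $(U_\hbar\fg)\mathfrak n$. Its Harish-Chandra image is therefore the shift of $\xi(g_0)$ by $\hbar\rho$. This shift is $\xi(g_0)$ itself, because $\xi(g_0)$ is a polynomial in the elements $s(u)$.

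In both cases we have, writing $x$ also for its image in $\cO$,
\begin{equation}\label{eq:Lambda}
\Lambda(\cO_\lambda)\subset\cA_{p\lambda},\qquad\Lambda(x)=s(x)\quad(x\in V_{\Fp}).
\end{equation}
The next lemma collects observations from \cite[Sections 3.2 and 4]{BL}. We include the proof.

\begin{lem}\label{lem:frob}
Let $c\otimes a\in S\otimes\cO_0$ act on $M$ as multiplication by $c^p\otimes\Lambda(a)$. This defines a ring homomorphism $\Lambda\colon\sB\to\End_R(M)$. For $x\in V_{\Fp}$, the operator $\Lambda(x)$ is the $p$-curvature $s(x)$.
\end{lem}

\begin{proof}
Since $\Lambda(a)$ is central of weight zero and $\partial_x(c^p)=0$, the multiplication preserves $J$ and commutes with $R$. Let $a\in\cO_\lambda$, $b\in\cO_{-\lambda}$ and $m\in\cA_0$. Applied to $\Lambda(a)\in\cA_{p\lambda}$ and $\Lambda(b)m\in\cA_{-p\lambda}$, the relation \eqref{eq:trace} reads $(1-z^\lambda)^p\otimes\Lambda(ab)m=0$. So the ideal in \eqref{eq:B} acts by zero. Finally, the element $s(x)\in R$ commutes with $S$ and sends $1\otimes m$ to $1\otimes s(x)m$, which is $1\otimes\Lambda(x)m$ by \eqref{eq:Lambda}.
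\end{proof}

\subsection{The mod $p$ quantum Hikita theorem}
The identifications of exact sequences, roots, and rings of differential operators were made over $\fo$ after Theorem \ref{thm:KMP}, so they hold over $k$. The rest of the conjecture of \cite[Section 3.3]{BL} is the following statement.

\begin{thm}\label{thm:main}
For the pairs in Theorem \ref{thm:intro} and all sufficiently large $p$, the following hold over $k$.
\begin{enumerate}[label=(\alph*)]
\item There is an isomorphism of graded $R$-modules $M\cong Q$ sending $1$ to $1$. Modulo $\hbar$ it is an isomorphism of $S$-algebras $\sB\cong S\otimes H^*_{T^!}(X^!)$. At $z=0$ it is an isomorphism of graded algebras $B(\cA)\cong H^*_\bT(X^!)$, the Hikita--Nakajima isomorphism.
\item For every $a\in\sB$, the operator $\bSigma_a$ preserves $Q\subset\widehat Q$ and corresponds to $\Lambda(a)$ under this isomorphism.
\end{enumerate}
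\end{thm}

In \cite{BL} the operators are indexed by classes $a$ taken before the elements $1-z^\alpha$ are inverted. Such classes act through their images in $\sB$, so (b) covers them.

\section{Quantum Hikita conjecture mod $p$: Proofs}\label{sec:proofs}

\subsection{The $D$-modules}
Part (a) is described in \cite{BL} as a routine extension of \cite{KMP}. We supply an argument that treats both families together.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
The formation of $M$ and $Q$ commutes with extension of scalars from $\fo$. The commutative $S_\fo$-algebras $M_\fo/\hbar M_\fo$ and $Q_\fo/\hbar Q_\fo$ are finitely generated; for the first, note that $\cO_0$ is finitely generated by Gordan's lemma. In each of them, the image of $R_\fo\cdot1$ is the $S_\fo$-subalgebra generated by $V_\fo$.

For $Q$ this subalgebra is everything, since $H^2$ generates $H$. By Theorem \ref{thm:KMP}, the same holds for $M$ after tensoring with $\CC$. Each of the finitely many generators of $M_\fo/\hbar M_\fo$ therefore has a nonzero integer multiple in the subalgebra. After enlarging $N$, the subalgebra is everything for $M$ too. Induction on degree now shows that $1$ generates both modules:
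\[
M_\fo=R_\fo/I,\qquad Q_\fo=R_\fo/I'.
\]

The ring $R_\fo$ is an iterated Ore extension of the Noetherian ring $S_\fo[\hbar]$, so the left ideals $I$ and $I'$ are finitely generated. Theorem \ref{thm:KMP} says that $I\otimes\CC=I'\otimes\CC$. Hence each generator of either ideal has a nonzero integer multiple in the other. After enlarging $N$ again, $I=I'$. Tensoring with $k$ gives $M\cong Q$. Modulo $\hbar$, the two sides are quotients of the commutative ring $R/\hbar R$ by the same ideal, so they are isomorphic as $S$-algebras.

It remains to set $z=0$, for which we argue as in \cite[Section 3]{KMP}. Choose homogeneous generators of $\cA$ whose weights are zero or roots, and order them with those of weight in $\Delta_+$ first. Since $\cA/\hbar\cA$ is commutative, ordered monomials span $\cA$ over $k[\hbar]$. An ordered monomial of $\sigma$-positive weight begins with a generator of weight in $\Delta_+$. So the ideal defining $B(\cA)$ equals $\sum_{\alpha\in\Delta_+}\cA_\alpha\cA_{-\alpha}$, and \eqref{eq:trace} shows that $M|_{z=0}$ is the quotient of $B(\cA)$ by the span of commutators.

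Commutators are divisible by $\hbar$, so $B(\cA)/\hbar B(\cA)=\sB|_{z=0}$, which is generated by $V$. By induction on degree, $V$ generates $B(\cA)$. Thus $B(\cA)$ is commutative and equals $M|_{z=0}$. On $Q|_{z=0}=H$, the space $V$ acts by cup product. Hence $B(\cA)$ and $H$ are quotients of $\Sym V$ by the same ideal.
\end{proof}

\subsection{The operators}

\begin{lem}\label{lem:hensel}
Let $f\in\KK[U]$ be separable. Let $\Phi$ and $\Psi$ be commuting square matrices over $\KK\brz$ with the same constant term. If $f(\Phi)=f(\Psi)=0$, then $\Phi=\Psi$.
\end{lem}

\begin{proof}
Write $f(U_1)-f(U_2)=(U_1-U_2)\,g(U_1,U_2)$, so that $g(U,U)=f'(U)$. Then $(\Phi-\Psi)\,g(\Phi,\Psi)=0$. The constant term of $g(\Phi,\Psi)$ is $f'(\Phi_0)$, where $\Phi_0$ is the constant term of $\Phi$. It is invertible, because $f(\Phi_0)=0$ and $f'$ is coprime to $f$. Hence $g(\Phi,\Psi)$ is invertible and $\Phi=\Psi$.
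\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Use (a) to identify $M$ with $Q$ and $\sB$ with $S\otimes H^*_{T^!}(X^!)$. Each $\Lambda(a)$ commutes with $R$, so it is $S\otimes P$-linear and extends $\KK\brz$-linearly to $\widehat Q$. By Lemmas \ref{lem:qst} and \ref{lem:frob}, we have two ring homomorphisms
\[
\Lambda,\ \bSigma\colon\ \sB\longrightarrow\End_{\KK\brz}(\widehat Q).
\]
Both send $c\in S$ to $c^p$. Since $V$ generates $\sB$ over $S$, it suffices to compare them on the finitely many elements $x$ of a basis of $V_\fo$.

Fix such an $x$. Let $c_1,\dots,c_m\in H^2_{T^!}(\mathrm{pt};\fo)$ be the distinct values taken by $x$, modulo $\hbar$, at the $T^!$-fixed points. Enlarge $N$ so that they remain distinct modulo $p$. The ring $H^*_{T^!}(X^!;\fo)$ is free over $H^*_{T^!}(\mathrm{pt};\fo)$, so by the localization theorem it embeds in the equivariant cohomology of the fixed locus. Therefore
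\begin{equation}\label{eq:relation}
\prod_{i=1}^m(x-c_i)=0
\end{equation}
in this ring, and hence in $\sB$. Put
\[
f(U)=\prod_{i=1}^m\bigl(U-s(c_i)\bigr)\in\KK[U].
\]
This polynomial is separable, since for $i\ne l$ we have $s(c_i)-s(c_l)=\prod_{j\in\Fp}(c_i-c_l-j\hbar)\neq0$. We check the three hypotheses of Lemma \ref{lem:hensel} for $\Phi=\Lambda(x)$ and $\Psi=\bSigma_x$.
\begin{itemize}
\item Both $\Lambda(c_i)$ and $\bSigma_{c_i}$ equal the scalar $s(c_i)$, by Lemma \ref{lem:frob} and \ref{S4} respectively. Applying the two homomorphisms to \eqref{eq:relation} gives $f(\Phi)=f(\Psi)=0$.
\item By Lemma \ref{lem:frob}, $\Phi=\nabla_x^p-\hbar^{p-1}\nabla_x$. This commutes with $\Psi$ by \ref{S2}.
\item At $z=0$ the operator $\nabla_x$ is cup product with $x$. So the constant term of $\Phi$ is cup product with $x^p-\hbar^{p-1}x$. By \ref{S3}, this is also the constant term of $\Psi$.
\end{itemize}
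Thus $\Lambda(x)=\bSigma_x$, and so $\Lambda(a)=\bSigma_a$ for every $a\in\sB$. In particular $\bSigma_a$ preserves $Q$.
\end{proof}

\begin{rem}
The identity $\Sigma_x|_{t=\hbar}=\nabla_x^p-\hbar^{p-1}\nabla_x$ for $x\in V_{\Fp}$ is a consequence of this proof, whereas in \cite{BL} it is an input. Note also that the proof of (b) uses nothing specific to the two families. It applies to any dual pair for which (a), \eqref{eq:classical}, \eqref{eq:Lambda}, the properties \ref{S1}--\ref{S4}, and the three facts listed before \eqref{eq:divisor} hold.
\end{rem}

\begin{thebibliography}{BMO}

\bibitem[BL]{BL} S. Bai and J. H. Lee, \emph{3D mirror symmetry in positive characteristic}, arXiv:2503.23590.

\bibitem[BLP]{BLP} S. Bai, J. H. Lee and D. Pomerleano, \emph{Arithmetic geometry of quantum connections on Calabi--Yau $3$-folds}, arXiv:2601.01654.

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin, \emph{Fedosov quantization in positive characteristic}, J. Amer. Math. Soc. \textbf{21} (2008), 409--438.

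\bibitem[BMR]{BMR} R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin, \emph{Localization of modules for a semisimple Lie algebra in prime characteristic}, Ann. of Math. (2) \textbf{167} (2008), 945--991.

\bibitem[BMO]{BMO} A. Braverman, D. Maulik and A. Okounkov, \emph{Quantum cohomology of the Springer resolution}, Adv. Math. \textbf{227} (2011), 421--458.

\bibitem[Che]{Chen} Z. Chen, \emph{On the exponential type conjecture}, arXiv:2409.03922.

\bibitem[Fuk]{Fuk} K. Fukaya, \emph{Morse homotopy and its quantization}, Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. 2.1, 1997, 409--440.

\bibitem[HS]{HS} T. Hausel and B. Sturmfels, \emph{Toric hyperK\"ahler varieties}, Doc. Math. \textbf{7} (2002), 495--534.

\bibitem[KMP]{KMP} J. Kamnitzer, M. McBreen and N. Proudfoot, \emph{The quantum Hikita conjecture}, Adv. Math. \textbf{390} (2021), 107947.

\bibitem[Lee]{Lee} J. H. Lee, \emph{Quantum Steenrod operations of symplectic resolutions}, Geom. Topol. \textbf{29} (2025), 4341--4387.

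\bibitem[Lon]{Lon} G. Lonergan, \emph{Steenrod operators, the Coulomb branch and the Frobenius twist}, Compos. Math. \textbf{157} (2021), 2494--2552.

\bibitem[MS]{MS} M. McBreen and D. Shenfeld, \emph{Quantum cohomology of hypertoric varieties}, Lett. Math. Phys. \textbf{103} (2013), 1273--1291.

\bibitem[PS]{PS} D. Pomerleano and P. Seidel, \emph{The quantum connection and its mod $p$ reduction}, arXiv:2606.28256.

\bibitem[Rez]{Rez} S. Rezchikov, \emph{The $p$-curvature of the quantum connection}, arXiv:2612.31338.

\bibitem[Sei]{Sei} P. Seidel, \emph{$P$-curvature from a TQFT viewpoint}, arXiv:2611.07943.

\bibitem[SW]{SW} P. Seidel and N. Wilkins, \emph{Covariant constancy of quantum Steenrod operations}, J. Fixed Point Theory Appl. \textbf{24} (2022), Paper No. 52.

\bibitem[Wil]{Wil} N. Wilkins, \emph{A construction of the quantum Steenrod squares and their algebraic relations}, Geom. Topol. \textbf{24} (2020), 885--970.

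\end{thebibliography}

\end{document}
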